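\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Covering Grassmannian Codes: Sharp Bounds and Exact Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\alpha$-$(n,k,\delta)_q^c$ covering Grassmannian code is a family of $k$-dimensional subspaces of $\mathbb{F}_q^n$, any $\alpha$ of which span at least $k+\delta$ dimensions. For $\delta\le(\alpha-1)k$, Qian, Wang, Xie and Ge bounded its size by $(\alpha-1)\gb{n}{h}/K$, where $h=\lfloor k+1-\frac{\delta}{\alpha-1}\rfloor$ and $K=\gb{k}{h}$. In this paper, we prove that for all $\delta\ge\alpha$ and $n\ge k+\delta$ the factor $\alpha-1$ can be replaced by $1$ if $\alpha$ is even, and by $2K/(2K-1)$ if $\alpha$ is odd. Over every finite field, the new bounds are asymptotically attained whenever $\alpha-1\mid\delta-1$. If instead $\alpha-1\nmid\delta-1$ and $q\ge\alpha-1$, we show that the size is $o(q^{hn})$.
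\end{abstract}

\section{Introduction}
In network coding \cite{ACLY}, the nodes of a network may combine the packets that they receive. When the combinations are linear, the information on a link is described by a subspace. This led K\"otter and Kschischang \cite{KK} to constant-dimension codes, which are families of $k$-dimensional subspaces ($k$-subspaces) with small pairwise intersections.

Etzion and Zhang \cite{EZ} found that generalized combination networks call for a condition on several subspaces at a time. A set of $k$-subspaces of $\mathbb{F}_q^n$ is an $\alpha$-$(n,k,\delta)_q^c$ \emph{covering Grassmannian code} if the sum of any $\alpha$ distinct members has dimension at least $k+\delta$. We write $B_q(n,k,\delta;\alpha)$ for the largest size of such a code. Bounds on this function and their consequences for networks can be found in \cite{EZ,EKOO,LWPWS,ZF}.

Fix $q,k,\delta,\alpha$ and let $n$ grow. For $\alpha=2$, the asymptotic value of $B_q(n,k,\delta;\alpha)$ was found by Blackburn and Etzion \cite{BE}. For general $\alpha$, Qian, Wang, Xie and Ge \cite{QWXG} proved an upper bound of order $q^{hn}$, with $h=\lfloor k+1-\frac{\delta}{\alpha-1}\rfloor$, and showed that this order is correct when $\alpha-1\mid\delta-1$. They did not determine the leading constant.

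The problem is the $q$-analogue of the Brown--Erd\H{o}s--S\'os problem for set systems \cite{BES}. There the leading constant at integer exponents was recently found by Chao, Huang and Liu \cite{CHL}, apart from one exceptional family. Section \ref{Pre} explains how our work relates to theirs.

We obtain the following results.
\begin{itemize}
\item For $\delta\ge\alpha$, an upper bound that improves the general bound of \cite{QWXG} by a factor of $\alpha-1$ for even $\alpha$, and of at least $\frac56(\alpha-1)$ for odd $\alpha$. It holds for every $n\ge k+\delta$, with no error term (Theorem \ref{upper}).
\item Codes that meet this bound asymptotically whenever $\alpha-1\mid\delta-1$, with no restriction on $q$ (Theorem \ref{lower}).
\item The bound $o(q^{hn})$ for a wide range of parameters with $\alpha-1\nmid\delta-1$ (Theorem \ref{vanish}). As a result, $\lim_{n\to\infty}B_q(n,k,\delta;\alpha)/\gb nh$ is determined for every $\delta\ge\alpha$ once $q\ge\alpha-1$ (Corollary \ref{limit}).
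\end{itemize}

Section \ref{Pre} contains notation, earlier bounds and two tools from hypergraph theory. The upper bounds are proved in Section \ref{Upp} and the lower bounds in Section \ref{Low}. Section \ref{Con} describes what remains open.

\section{Preliminaries}\label{Pre}
Throughout, $\alpha\ge2$ and $1\le\delta\le(\alpha-1)k$. We put $V=\mathbb{F}_q^n$ and $N=q^n$, and define integers $d,s,h$ by
\[
\delta-1=(\alpha-1)d+s,\qquad 0\le s\le\alpha-2,\qquad h=k-d .
\]
Then $h=\lfloor k+1-\frac{\delta}{\alpha-1}\rfloor\ge1$ and $k+\delta-1=h+\alpha d+s$. Also, $d\ge1$ if and only if $\delta\ge\alpha$. The Gaussian coefficient $\gb mh$ is the number of $h$-subspaces of an $m$-dimensional space. We set
\[
K=\gb kh,\qquad
\varepsilon=\begin{cases}0,&\alpha\text{ even},\\1,&\alpha\text{ odd},\end{cases}
\qquad \kappa=K-\frac{\varepsilon}{2}.
\]
We often use the inequality
\begin{equation}\label{growth}
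\gb{m+1}{h}>q^h\gb mh\qquad(m\ge h).
\end{equation}
We also use that, for fixed $x\le y$, an $x$-subspace of $V$ lies in $\Theta(N^{y-x})$ subspaces of dimension at most $y$.

Let $\cT(W)$ be the set of $h$-subspaces of $W$. Two subspaces \emph{touch} if their intersection has dimension at least $h$. For a set $S$ of subspaces, $\spn S$ denotes their sum.

\begin{definition}
A nonempty set $S$ of $k$-subspaces is \emph{tight} if $\dim\spn S\le h+d|S|$. A family of $k$-subspaces is \emph{sparse} if $\dim\spn S\ge h+d|S|$ for all its subsets $S$ with $1\le|S|\le\alpha$.
\end{definition}

A single $k$-subspace forms a tight set, and a pair is tight exactly when its members touch. An $\alpha$-$(n,k,\delta)_q^c$ code has no tight subset of size $\alpha$. When $s=0$, this property characterizes such codes.

The bounds of \cite{EZ,LWPWS} have order $q^{kn}$. For $\delta\ge\alpha$ and large $n$, they were improved as follows.

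\begin{theorem}[\cite{QWXG}]\label{old}
We have $B_q(n,k,\delta;\alpha)\le(\alpha-1)\gb nh/K$. If $\alpha-1\mid\delta-1$, then $B_q(n,k,\delta;\alpha)=\Theta(q^{hn})$.
\end{theorem}

The same paper gives the sharper bound $\gb nh/(K-\frac12)$ for $\alpha=3$, and deduces $B_q(n,2,2;3)=o(q^{2n})$ from the $(6,3)$-theorem.

For set systems, let $f_k(m,v,\alpha)$ be the largest number of $k$-subsets of an $m$-set such that any $\alpha$ of them cover more than $v$ elements.

\begin{theorem}[\cite{CHL}]\label{sets}
Let $k>h\ge2$, and suppose that $\alpha$ is odd or $k\ge4$. Then, as $m\to\infty$,
\[
f_k(m,h+\alpha(k-h),\alpha)=(1+o(1))\frac{\binom mh}{\binom kh-\varepsilon/2}.
\]
\end{theorem}

Theorem \ref{sets} is not used below, but it is the closest earlier result. Our construction for odd $\alpha$ follows the same plan as the one in \cite{CHL}: begin with two overlapping members, improve this seed by repeated random selection, and then pack copies of it as in \cite{GJKKLP}. The upper bound in \cite{CHL} uses configurations with tight subsets of many sizes, and so does ours. However, we replace their preliminary deletion and acyclic auxiliary graphs by an induction that loses no codewords. The answers also differ. For sets, the formula of Theorem \ref{sets} fails when $(k,h)=(3,2)$ and $\alpha\ge4$ is even, and when $h=1$ and $\alpha\ge4$; see \cite{CHL}. For subspaces there will be no exception.

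We need two results on hypergraphs. The first is a special case of the conflict-free matching theorem of Glock, Joos, Kim, K\"uhn and Lichev. A similar theorem was proved independently by Delcourt and Postle \cite{DP}.

\begin{theorem}[{\cite[Theorem 1.3]{GJKKL}}]\label{matching}
Let $u,\ell\ge2$, let $\beta>0$ be sufficiently small in terms of $u,\ell$, and let $D$ be sufficiently large. Let $\mathcal H$ be a $u$-uniform $D$-regular hypergraph on at most $\exp(D^{\beta^3})$ vertices, in which any two vertices lie in at most $D^{1-\beta}$ edges. Suppose that certain sets of edges, of sizes between $2$ and $\ell$, are called conflicts, and that
\begin{enumerate}[(i)]
\item every edge lies in at most $D^{1-\beta}$ conflicts of size $2$, and in at most $\ell D^{j-1}$ conflicts of each size $j\ge3$;
\item for $2\le j'<j$, any $j'$ edges lie in at most $D^{j-j'-\beta}$ conflicts of size $j$.
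\end{enumerate}
Then $\mathcal H$ has a matching that contains no conflict and covers all but at most a $D^{-\beta^3}$ fraction of the vertices.
\end{theorem}

The second is the hypergraph removal lemma of Gowers and of Nagle, R\"odl, Schacht and Skokan, in the partite form given by Tao.

\begin{theorem}[\cite{Tao}]\label{removal}
Let $H$ be a uniform hypergraph on a finite set $\Lambda$, and let $\gamma>0$. There is $c>0$ such that the following holds for every finite nonempty set $V$. For $e\in H$, let $A_e\subseteq V^\Lambda$ depend only on the coordinates in $e$. If $\bigcap_eA_e$ has density at most $c$, then $\bigcap_eA_e\subseteq\bigcup_eA'_e$ for some sets $A'_e\subseteq V^\Lambda$ of density at most $\gamma$, where $A'_e$ depends only on the coordinates in $e$.
\end{theorem}

\section{Upper bounds for covering Grassmannian codes}\label{Upp}

\subsection{A sharp upper bound by counting}

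\begin{theorem}\label{upper}
If $2\le\alpha\le\delta\le(\alpha-1)k$ and $n\ge k+\delta$, then
\[
B_q(n,k,\delta;\alpha)\le\frac{\gb nh}{\gb kh}\quad\text{for even }\alpha,
\qquad
B_q(n,k,\delta;\alpha)\le\frac{2\gb nh}{2\gb kh-1}\quad\text{for odd }\alpha .
\]
\end{theorem}

In this subsection, $d\ge1$, $n>h+\alpha d$, and $\cC$ is a family of $k$-subspaces of $V$ with no tight subset of size $\alpha$. We must show that $\kappa|\cC|\le\gb nh$. Codewords that touch share $h$-subspaces, and we compensate for this by also counting $h$-subspaces in the spans of certain tight sets.

For $F\subseteq\cC$ and a subspace $W$, put
\[
\sigma(F,W)=\{|S|:\ S\subseteq F,\ \dim(W+\spn S)\le h+d|S|\}.
\]
This set never contains $\alpha$. It can only grow when $F$ is enlarged or $W$ is replaced by a subspace. For a codeword $U$, we have $\dim U=h+d$ and $\sigma(\{U\},U)=\{1\}$.

\begin{lemma}\label{add}
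Let $F,F'\subseteq\cC$ be disjoint, and let $W,W'$ be touching subspaces of dimensions $h+ad$ and $h+bd$. Then the sumset $\sigma(F,W)+\sigma(F',W')$ is contained in $\sigma(F\cup F',W'')$ for every $W''\supseteq W+W'$ of dimension at most $h+(a+b)d$. It is also contained in $\sigma(F\cup F',W)$.
\end{lemma}
\begin{proof}
Let $S\subseteq F$ and $S'\subseteq F'$ be as in the definition of $\sigma$. Adding $\spn S$ to $W$, and hence to any space containing $W$, raises the dimension by at most $(|S|-a)d$. The corresponding bound for $\spn{S'}$ is $(|S'|-b)d$. Thus $\dim(W''+\spn{S\cup S'})\le h+d(|S|+|S'|)$. For the last assertion, take $W''=W+W'$ and pass to its subspace $W$.
\end{proof}

Let $[x,y]$ denote an interval of integers. For $x\le y$ with $y$ even, let $E[x,y]$ consist of $x$ and the even numbers in $[x,y]$. Then
\begin{equation}\label{sums}
E[x,y]+E[x',y']\supseteq E[x+x',y+y'],\qquad
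[z,z']+E[x,y]=[z+x,z'+y]\quad(z<z').
\end{equation}
Indeed, in the first formula the sums of even elements give every even number in $[x+x'+1,y+y']$. The second holds because consecutive elements of $E[x,y]$ differ by at most $2$. For $a\ge2$, put
\[
E_a=E[a,2a-2],\qquad I_a=\begin{cases}E_a,&\alpha\text{ even},\\ [a,2a-1],&\alpha\text{ odd}.\end{cases}
\]

\begin{definition}
Let $\cD\subseteq\cC$ and $2\le a\le\alpha$. A \emph{block} of rank $a$ in $\cD$ is a pair $(F,W)$, with $F\subseteq\cD$ and $W$ a subspace of $V$, such that
\[
\dim W=h+ad,\qquad |F|\le2^{a-1}+\varepsilon,\qquad I_a\subseteq\sigma(F,W).
\]
A \emph{piece} of rank $a\ge3$ is a block of rank $a$. A piece of rank $2$ is a pair $(F,W)$, where $F\subseteq\cD$ is a tight pair and $W\supseteq\spn F$ has dimension $h+2d$. We say that a piece $(F,W)$ touches a subspace if $W$ does.
\end{definition}

Since $\alpha\notin I_a$, the rank of a block satisfies
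\begin{equation}\label{half}
2a\le\alpha .
\end{equation}
Every block or piece $(F,W)$ of rank $a$ has $E_a\subseteq\sigma(F,W)$. In particular $a\in\sigma(F,W)$, so $W$ contains $a$ codewords of $F$. We fix such a set of $a$ codewords and call it the \emph{core}.

\begin{lemma}\label{maximal}
Let $(F,W)$ be a block of largest rank in $\cD$.
\begin{enumerate}[(i)]
\item At most one codeword of $\cD\setminus F$ touches $W$.
\item If a piece $(F',W')$ in $\cD\setminus F$ touches $W$, then no piece and at most one codeword in $\cD\setminus(F\cup F')$ touches $W+W'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a$ be the rank of $(F,W)$. All pieces in $\cD$ have rank at most $a$. In each case we assume the contrary and build a block whose rank lies in $[a+1,2a]$, contradicting the choice of $a$. By \eqref{half}, such a rank is at most $\alpha$, so $V$ has subspaces of the required dimension.

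(i) Suppose that $U$ and $U'$ touch $W$. Choose $W''\supseteq W+U$ of dimension $h+(a+1)d$. Two applications of Lemma \ref{add} give
\[
\sigma(F\cup\{U,U'\},W'')\supseteq I_a+\{1,2\}\supseteq I_{a+1}.
\]
As $|F|+2\le2^a+\varepsilon$, this is a block of rank $a+1$.

(ii) Let $b$ be the rank of $(F',W')$, and choose $W''\supseteq W+W'$ of dimension $h+(a+b)d$. Suppose that $W+W'$ is touched by a piece of rank $c$ in $\cD\setminus(F\cup F')$, or by two codewords of this set. In the second case put $c=2$. Let $F''$ consist of $F\cup F'$ and these further codewords. By Lemma \ref{add},
\[
\sigma(F'',W'')\supseteq(I_a+E_b)\cup(I_a+E_b+E_c).
\]
We now use \eqref{sums} and $2\le c\le a+b-2$. If $\alpha$ is even, the first set contains all of $I_{a+b}$ except $2a+2b-2$. This number lies in $E[a+b+c,2a+2b+2c-6]$, and so in the second set. If $\alpha$ is odd, the first set is $[a+b,2a+2b-3]$. The second is $[a+b+c,2a+2b+2c-5]$, which contains $2a+2b-2$ and $2a+2b-1$. In both cases $I_{a+b}\subseteq\sigma(F'',W'')$. Finally,
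\[
|F''|\le3(2^{a-1}+\varepsilon)\le2^{a+1}+\varepsilon\le2^{a+b-1}+\varepsilon ,
\]
so $(F'',W'')$ is a block of rank $a+b$.
\end{proof}

For $\cD\subseteq\cC$, let $\partial\cD$ be the union of the sets $\cT(U)$ for $U\in\cD$ and the sets $\cT(W)$ for pieces $(F,W)$ in $\cD$. It also contains $\cT(W)$ for every block $(F,W)$ in $\cD$, because the core of a block of rank $2$ forms a piece with $W$.

\begin{lemma}\label{count}
Suppose that $h\ge2$, or that $h=1$ and $\cC$ is sparse. Then $|\partial\cD|\ge\kappa|\cD|$ for every $\cD\subseteq\cC$.
\end{lemma}
\begin{proof}
Assume first that $\cD$ contains no block. If $\alpha$ is even, a tight pair would give a block. So no two codewords touch, and $|\partial\cD|=K|\cD|$.

If $\alpha$ is odd, then no tight triple $F$ contains a tight pair $P$. Otherwise, choose $W_1\supseteq\spn F$ of dimension $h+3d$, and $W$ of dimension $h+2d$ with $\spn P\subseteq W\subseteq W_1$; then $(F,W)$ is a block. Hence no codeword outside a tight pair $P$ touches $\spn P$. We may therefore partition $\cD$ into singletons and tight pairs, so that codewords in different parts do not touch. To each part we assign a subset of $\partial\cD$.
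\begin{itemize}
\item A singleton $\{U\}$ receives $\cT(U)$, of size $K$.
\item A pair $\{U,U'\}$ with $\dim(U\cap U')=h$ receives $\cT(U)\cup\cT(U')$, of size $2K-1$.
\item A pair $\{U,U'\}$ with $\dim(U\cap U')>h$ receives $\cT(Y)$, where $U\subseteq Y\subseteq U+U'$ and $\dim Y=k+1$. Its size exceeds $2K$ by \eqref{growth}.
\end{itemize}
Every assigned $h$-subspace lies in the span of its part, and meets some codeword of that part in dimension at least $h-1$. For a pair of the third type, no other codeword meets $U+U'$ in dimension at least $h-1$, since this would give a tight triple. Thus the assigned sets are pairwise disjoint, and $|\partial\cD|\ge(K-\frac12)|\cD|$.

Now assume that $\cD$ contains a block. By induction on $|\cD|$, it suffices to find a nonempty $R\subseteq\cD$ with
\begin{equation}\label{goal}
|\partial\cD\setminus\partial(\cD\setminus R)|\ge\kappa|R|.
\end{equation}
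Take a block $(F,W)$ of largest rank $a$, with core $P$. If some piece in $\cD\setminus F$ touches $W$, choose one, say $(F',W')$, with rank $b$ and core $P'$. If there is none, put $F'=P'=\emptyset$ and $W'=0$, and omit the summands involving $b$ below. Let
\[
X=W+W',\qquad \cT^*=\cT(W)\cup\cT(W')\subseteq\partial\cD .
\]
By Lemma \ref{maximal}, the members of $\cT^*$ that belong to $\partial(\cD\setminus(F\cup F'))$, if any, all lie in one codeword of $\cD\setminus(F\cup F')$.

\emph{Case 1: $h\ge2$.} Take $R=F\cup F'$. If $F'\neq\emptyset$, then $W'\not\subseteq W$, since otherwise two codewords of $P'$ would touch $W$. By \eqref{growth}, at least three quarters of $\cT(W')$ then lies outside $\cT(W)$. Moreover, $\gb{h+jd}{h}\ge4^{j-1}K$ for $j\ge1$. So the left side of \eqref{goal} is at least
\[
(4^{a-1}-1)K+3\cdot4^{b-2}K\ge(2^{a-1}+1)K+(2^{b-1}+1)K\ge K|R|.
\]

\emph{Case 2: $h=1$.} We call $1$-subspaces points. By sparseness, the subspace of every block or piece is spanned by its core. Sparseness also gives the following fact.
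\begin{itemize}
\item[$(*)$] The spans of two disjoint tight sets of total size at most $\alpha$ share at most one point.
\end{itemize}
By \eqref{half}, $|P|+|P'|\le\alpha$, so $W$ and $W'$ share at most one point. The set $P\cup P'$ is tight and spans $X$. Its size is therefore less than $\alpha$, and by $(*)$ any further codeword contains at most one point of $X$. Put $g(j)=\gb{1+jd}{1}-1$. For $R=F\cup F'$, the left side of \eqref{goal} is at least $g(a)+g(b)$.

By \eqref{growth}, $g(j)\ge q^{d(j-1)}K$ for $j\ge2$. Hence $g(j)\ge\kappa(2^{j-1}+\varepsilon)$ if $\alpha$ is even or $q^d\ge3$, and \eqref{goal} follows. Otherwise $q=k=2$ and $\alpha$ is odd, so $\kappa=\frac52$ and $g(j)=2^{j+1}-2$. Here $g(j)\ge\frac52(2^{j-1}+1)$ for $j\ge3$. Also $g(2)=6\ge2\kappa$, which suffices for a piece of rank $2$. So \eqref{goal} holds if $a\ge3$.

It remains to treat $q=k=a=2$ with $\alpha$ odd. Now $F=P\cup\{U\}$, where $U$ touches $W$, and all pieces in $\cD$ have rank $2$. This time we take $R=P\cup F'$, which is tight and spans $X$. The set $R\cup\{U\}$ is tight of size $3$ or $5$, and $\alpha\ge5$ by \eqref{half}. Hence $|R|+2\le\alpha$. By $(*)$, both $U$ and the span of any tight pair in $\cD\setminus R$ containing $U$ meet $X$ only in the point $U\cap W$. All other codewords and pieces in $\cD\setminus R$ lie in $\cD\setminus(F\cup F')$, and together they account for at most one more point of $\cT^*$. Since $(|R|,|\cT^*|)$ is $(2,7)$ or $(4,13)$, we have $|\cT^*|-2\ge\frac52|R|$, which proves \eqref{goal}.
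\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We prove $\kappa|\cC|\le\gb nh$ by induction on $\alpha$, for fixed $k,h$ and all $n>h+\alpha d$. By Lemma \ref{count}, we may assume that $h=1$ and that $\cC$ is not sparse. Choose $S\subseteq\cC$ of largest size $m\le\alpha$ with $\dim\spn S\le dm$. Then $2\le m\le\alpha-1$; in particular, this case does not occur for $\alpha=2$. Put $L=\gb n1/K$, so that $L\ge q^{n-k}\ge2^\alpha\ge2\alpha$. We show that $|\cC|\le L$.

If $m=\alpha-1$, any further codeword would extend $S$ to a tight set of size $\alpha$. So $|\cC|=m\le L$.

If $m\le\alpha-2$, choose $Z\supseteq\spn S$ of dimension $dm$. By the maximality of $m$, each $U\in\cC\setminus S$ has $U\cap Z=0$. Distinct $U,U'\in\cC\setminus S$ have distinct images in $V/Z$, since otherwise $\dim(Z+U+U')=dm+d+1\le d(m+2)$. These images contain no tight set of size $\alpha-m$, because together with $S$ it would give a tight set of size $\alpha$. As $\dim(V/Z)>1+(\alpha-m)d$, the induction hypothesis applies. Using $K\ge3$ and $q^{dm}\ge4$, we get
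\[
|\cC|\le m+\frac{\gb{n-dm}{1}}{K-\frac12}\le\frac L2+\frac14\cdot\frac65L<L.\qedhere
\]
\end{proof}

\subsection{Upper bounds via hypergraph removal}

We now turn to the case $s\ge1$. In this subsection $d=0$ is allowed.

\begin{theorem}\label{vanish}
Suppose that $\alpha-1\nmid\delta-1$. Put $t=\min\{s,d\}$ and $\mu=q^{h(s-t)}\gb{h+t}{h}$. If $\alpha\le\mu$, then $B_q(n,k,\delta;\alpha)=o(q^{hn})$.
\end{theorem}
\begin{proof}
Fix $\beta>0$, let $n$ be large, and suppose that $\cC$ is an $\alpha$-$(n,k,\delta)_q^c$ code with $|\cC|\ge\beta N^h$. Codewords through a common $h$-subspace form a tight set. So each $h$-subspace lies in fewer than $\alpha$ codewords, and $|\cC|\le\alpha N^h$.

Let $V_0=\mathbb{F}_q^{h+s}$, and fix a subspace $Z\subseteq V_0$ of dimension $s-t$. Let $\mathcal P$ be the set of $h$-subspaces of $V_0$ that meet $Z$ trivially, so $|\mathcal P|=\mu$. Since $h+t\le k$, for each $U\in\cC$ we can fix a linear map $\varphi_U:V_0\to U$ with kernel $Z$. For $T\in\mathcal P$, the space $\varphi_U(T)$ has dimension $h$. Hence a given map $T\to V$ equals $\varphi_U|_T$ for fewer than $\alpha$ codewords $U$.

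Let $\Lambda$ be the dual space of $V_0$. For $v\in V^\Lambda$, define $\psi_v:V_0\to V$ by $\psi_v(x)=\sum_{\lambda\in\Lambda}\lambda(x)v_\lambda$. Every linear map $V_0\to V$ arises from equally many $v$. For $T\in\mathcal P$, let $e_T=\{\lambda:\lambda|_T\ne0\}$ and
\[
A_T=\{v\in V^\Lambda:\ \psi_v|_T=\varphi_U|_T\text{ for some }U\in\cC\}.
\]
The sets $e_T$ are distinct and of equal size, and $A_T$ depends only on the coordinates in $e_T$. Let $c$ be given by Theorem \ref{removal} for $\gamma=\beta/(2\alpha\mu)$.

We claim that $\bigcap_TA_T$ has density greater than $c$. If not, let $A'_T$ be the sets given by Theorem \ref{removal}. Choose $U\in\cC$ uniformly, and then choose $v$ uniformly subject to $\psi_v=\varphi_U$. Then $v$ always lies in $\bigcap_TA_T$, and so in $\bigcup_TA'_T$. The coordinates outside $e_T$ produce exactly the linear maps that vanish on $T$, each equally often. So, given $U$, the coordinates in $e_T$ are uniform subject to $\psi_v|_T=\varphi_U|_T$, a condition of density $N^{-h}$. After averaging over $U$, their distribution is pointwise at most $\alpha N^h/|\cC|\le\alpha/\beta$ times the uniform one. Thus $\Pr(v\in A'_T)\le\alpha\gamma/\beta=1/(2\mu)$ for each $T$, a contradiction.

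Consequently, more than $cN^{h+s}$ linear maps $\psi:V_0\to V$ have the following property: for each $T\in\mathcal P$ there is a codeword $U_T$ with $\psi|_T=\varphi_{U_T}|_T$. If $U_T=U_{T'}$ with $T\ne T'$, then $\psi$ agrees with $\varphi_{U_T}$ on $T+T'$, which has dimension at least $h+1$. This happens for at most $\mu^2|\cC|N^{s-1}=O(N^{h+s-1})$ maps. So for some $\psi$ the $\mu$ codewords $U_T$ are distinct. Each of them touches $\psi(V_0)$. Any $\alpha$ of them therefore span at most $h+s+\alpha d=k+\delta-1$ dimensions, a contradiction.
\end{proof}

\begin{remark}
The choice $k=\delta=2$, $\alpha=3$ recovers the bound $B_q(n,2,2;3)=o(q^{2n})$ of \cite{QWXG}. More generally, for $2\le\delta<\alpha$ we have $h=k$ and $\mu=q^{k(\delta-1)}$. This case also follows from the density theorem of Furstenberg and Katznelson \cite{FK}, which was derived from hypergraph removal in \cite{RSTT}. In this case the condition $\alpha\le\mu$ is best possible. Indeed, the $q^{k(n-k)}$ complements of a fixed $(n-k)$-subspace form a code for every $\alpha>\mu$, since a $(k+\delta-1)$-subspace contains at most $q^{k(\delta-1)}$ of them.
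\end{remark}

\section{Existence of asymptotically optimal covering Grassmannian codes}\label{Low}

In this section we show that the constants in Theorem \ref{upper} cannot be improved.

\begin{theorem}\label{lower}
Fix $q,k,\delta,\alpha$ with $2\le\alpha\le\delta\le(\alpha-1)k$ and $\alpha-1\mid\delta-1$. Then, as $n\to\infty$,
\[
B_q(n,k,\delta;\alpha)=(1-o(1))\frac{\gb nh}{\kappa}.
\]
\end{theorem}

Until the end of its proof, $s=0$ and $d\ge1$. For a family $\cF$ of $k$-subspaces, let $J_i(\cF)$ be the union of the sets $\cT(\spn S)$ over all tight $S\subseteq\cF$ with $|S|\le i$. We first reduce the theorem to finding one finite family for which $|J_\alpha(\cF)|/|\cF|$ is close to $\kappa$. Then we construct such a family.

\subsection{Packing a fixed family}

The next lemma is a $q$-analogue of the packing theorem in \cite{GJKKLP}.

\begin{lemma}\label{pack}
Let $\cF$ be a fixed nonempty sparse family of $k$-subspaces of a finite $\mathbb{F}_q$-space, with no tight subset of size $\alpha$. Then
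\[
B_q(n,k,\delta;\alpha)\ge(1-o(1))\frac{|\cF|}{|J_\alpha(\cF)|}\gb nh .
\]
\end{lemma}
\begin{proof}
Put $V_0=\spn\cF$, $r=\dim V_0>h$ and $J=J_\alpha(\cF)$. Let $\mathcal H$ be the $|J|$-uniform hypergraph on $\cT(V)$ whose edges are the sets $\varphi(J)$, for injective linear maps $\varphi:V_0\to V$. For each edge $e$, fix one such map $\varphi_e$ and put $\cF_e=\varphi_e(\cF)$. Disjoint edges give disjoint families $\cF_e$.

Each edge spans an $r$-subspace, and each $r$-subspace is spanned by a fixed positive number of edges. By symmetry, $\mathcal H$ is regular, of degree $D=\Theta(N^{r-h})$. Two distinct vertices span at least $h+1$ dimensions, so they lie in $O(D/N)$ edges.

Call a matching $\{e_1,\dots,e_j\}$ with $j\ge2$ \emph{bad} if there are nonempty sets $S_l\subseteq\cF_{e_l}$ whose union $S$ is tight and has size $m\le\alpha$. The conflicts are the inclusion-minimal bad matchings.

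We count the conflicts of size $j$ that contain given edges $e_1,\dots,e_{j'}$, where $1\le j'<j$. There are $O(1)$ choices for $S_1,\dots,S_{j'}$ and $m$. Let $S'=S_1\cup\dots\cup S_{j'}$. Put $\theta=0$ if $j'=1$, and $\theta=1$ otherwise. Then $\dim\spn{S'}\ge h+d|S'|+\theta$, by sparseness in the first case and by minimality in the second. So there are $O(N^{d(m-|S'|)-\theta})$ choices for $\spn S$, and then $O(1)$ choices for the remaining sets $S_l$. Given $S_l$, sparseness shows that the number of choices for $e_l$ is
\[
O(N^{r-\dim\spn{S_l}})=O(N^{r-h-d|S_l|}).
\]
Multiplying these bounds gives $O(D^{j-j'}N^{-\theta})$ conflicts.

For $j=2$ we gain a factor of $N$. If $S_1$ and $S_2$ were both tight, their spans would have dimensions exactly $h+d|S_1|$ and $h+d|S_2|$. As $S$ is tight, these spans would share an $h$-subspace, which would be a vertex of both $e_1$ and $e_2$. Hence $\dim\spn{S_l}\ge h+d|S_l|+1$ for some $l\in\{1,2\}$, and the same count gives $O(D/N)$ conflicts of size $2$ through each edge.

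Theorem \ref{matching} therefore applies, with $\ell$ a large constant and $\beta<1/(r-h)$ small. It gives a matching $\mathcal M$ with $(1-o(1))\gb nh/|J|$ edges and no bad submatching. A tight subset of size $\alpha$ in $\bigcup_{e\in\mathcal M}\cF_e$ would have to lie in a single $\cF_e$, which is impossible. So this union is the required code.
\end{proof}

\subsection{A probabilistic construction for odd $\alpha$}

Let $\alpha$ be odd. A \emph{seed} is a nonempty sparse family of $k$-subspaces of a finite $\mathbb{F}_q$-space in which every tight subset $S$ with $2\le|S|\le\alpha$ has even size. The following step is the counterpart for subspaces of the seed improvement in \cite{CHL}.

\begin{lemma}\label{seed}
Let $\cF$ be a seed, let $2\le i\le\alpha$ and let $\gamma>0$. Then there is a seed $\cF'$ with
\[
\frac{|J_i(\cF')|}{|\cF'|}\le\frac{|J_{i-1}(\cF)|}{|\cF|}+\gamma .
\]
\end{lemma}
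\begin{proof}
Put $A=J_i(\cF)\setminus J_{i-1}(\cF)$ and $p=|A|$. If $p=0$, take $\cF'=\cF$. Otherwise we place many copies of $\cF$ in $V$ so that the copies of $A$ overlap heavily. Let $V_0=\spn\cF$ and $r=\dim V_0$. Fix $t\ge\max\{1,2/\gamma\}$, then a sufficiently small $\eta>0$, and then a sufficiently large $n$.

Form a random set $\mathcal Z\subseteq\cT(V)$ by including each $h$-subspace with probability $\eta$. Mark each injective linear map $\varphi:V_0\to V$ with probability $\rho=t\eta^{1-p}N^{h-r}$. All these choices are independent. A map $\varphi$ is \emph{selected} if it is marked and $\varphi(A)\subseteq\mathcal Z$. The expected number of selected maps is $(1-o(1))t\eta N^h$, while $\mathbf E|\mathcal Z|\le\eta N^h$.

Call two maps $\varphi,\psi$ \emph{adjacent} if $\varphi(A)\cap\psi(A)\ne\emptyset$. For a set $Q$ of $j$ injective maps, where $2\le j\le\alpha$, write $\dim Q=\dim\sum_{\varphi\in Q}\varphi(V_0)$. We call $Q$ \emph{bad} if
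\begin{enumerate}[(a)]
\item $\dim Q<h+j(r-h)$, or
\item $\dim Q=h+j(r-h)$ and the adjacency graph on $Q$ is disconnected.
\end{enumerate}
There are $O(N^{h+j(r-h)-1})$ sets of type (a) and size $j$. Each is selected with probability at most $\rho^j$, so the expected number of selected sets of type (a) is $o(N^h)$.

Let $Q$ be an inclusion-minimal bad set of type (b). Order each component so that every map after the first is adjacent to an earlier one. The image of such a map meets the sum of the earlier images in its component in dimension at least $h$. This dimension is exactly $h$, since otherwise the component would be bad of type (a). Thus each map after the first contributes exactly $p-1$ new members to $\bigcup\varphi(A)$. As there are at least two components,
\[
\Big|\bigcup_{\varphi\in Q}\varphi(A)\Big|\ge j(p-1)+2 .
\]
So $Q$ is selected with probability at most $\rho^j\eta^{j(p-1)+2}=t^j\eta^2N^{-j(r-h)}$. There are $O(N^{h+j(r-h)})$ such sets of size $j$. The expected number selected is therefore at most $Ct^\alpha\eta^2N^h$, where $C$ depends only on $q,r,\alpha$. For small $\eta$ this is at most $t\eta N^h/4$.

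Delete one map from every selected minimal bad set. The set $\Psi$ of remaining selected maps contains no bad set, and
\[
\mathbf E|\Psi|>\tfrac12t\eta N^h\ge\tfrac t2\,\mathbf E|\mathcal Z|.
\]
Fix an outcome with $|\Psi|>\frac t2|\mathcal Z|$, and put $\cF'=\bigcup_{\varphi\in\Psi}\varphi(\cF)$. The images of two maps in $\Psi$ meet in dimension at most $h<k$. Hence the union is disjoint, and $|\cF'|=|\Psi||\cF|$.

Consider $S\subseteq\cF'$ with $|S|\le\alpha$ that meets $j\ge2$ copies of $\cF$, in the sets $S_l\subseteq\varphi_l(\cF)$ for $1\le l\le j$. Let $L$ be the kernel of the summation map $\bigoplus_l\varphi_l(V_0)\to V$, and let $L'=L\cap\bigoplus_l\spn{S_l}$. Since $\{\varphi_1,\dots,\varphi_j\}$ is not bad, $\dim L\le(j-1)h$. Hence
\[
\dim\spn S=\sum_{l=1}^j\dim\spn{S_l}-\dim L'\ge jh+d|S|-(j-1)h=h+d|S| .
\]
So $\cF'$ is sparse.

If $S$ is tight, then equality holds throughout. Thus each $S_l$ is tight, $L'=L$, and $\dim L=(j-1)h$. By (b), each $\varphi_l$ is then adjacent to some other $\varphi_{l'}$. Take $T\in\varphi_l(A)\cap\varphi_{l'}(A)$. For $v\in T$, the tuple with $v$ in position $l$, $-v$ in position $l'$ and zeros elsewhere lies in $L=L'$. Hence $T\subseteq\spn{S_l}$. Since $A$ is disjoint from $J_{i-1}(\cF)$, this forces $|S_l|\ge i\ge2$, and so $|S_l|$ is even. Therefore $|S|$ is even and at least $2i$.

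It follows that $\cF'$ is a seed, and that each of its tight subsets of size at most $i$ lies in one copy of $\cF$. Thus $J_i(\cF')\subseteq\mathcal Z\cup\bigcup_{\varphi\in\Psi}\varphi(J_{i-1}(\cF))$. This gives $|J_i(\cF')|\le|\Psi|\,(2/t+|J_{i-1}(\cF)|)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The upper bound is Theorem \ref{upper}. If $\alpha$ is even, apply Lemma \ref{pack} to a single $k$-subspace, for which $|J_\alpha|=K$.

If $\alpha$ is odd, start with two $k$-subspaces that meet in dimension exactly $h$. They form a seed with $|J_1|=2K-1=2\kappa$. Applying Lemma \ref{seed} for $i=2,\dots,\alpha$ in turn gives a seed $\cF$ with $|J_\alpha(\cF)|/|\cF|\le\kappa+\alpha\gamma$. A seed has no tight subset of size $\alpha$, so Lemma \ref{pack} applies. As $\gamma>0$ is arbitrary, the theorem follows.
\end{proof}

For example, $B_2(n,2,\alpha;\alpha)$ is asymptotic to $\frac13\,2^n$ for every even $\alpha$, and to $\frac25\,2^n$ for every odd $\alpha$. Theorem \ref{lower} also shows that the bound of \cite{QWXG} for $\alpha=3$ is asymptotically exact for all odd $\delta\ge3$.

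If $d,s\ge1$, the threshold in Theorem \ref{vanish} satisfies $\mu\ge\gb{h+1}{h}=1+q+\dots+q^h$. Theorems \ref{vanish} and \ref{lower} therefore give the following.

\begin{corollary}\label{limit}
Let $2\le\alpha\le\delta\le(\alpha-1)k$. If $\alpha\le1+q+\dots+q^h$, and in particular if $q\ge\alpha-1$, then
\[
\lim_{n\to\infty}\frac{B_q(n,k,\delta;\alpha)}{\gb nh}=
\begin{cases}
1/K,&\alpha-1\mid\delta-1\text{ and }\alpha\text{ is even},\\
2/(2K-1),&\alpha-1\mid\delta-1\text{ and }\alpha\text{ is odd},\\
0,&\alpha-1\nmid\delta-1 .
\end{cases}
\]
\end{corollary}

\section{Conclusions}\label{Con}
For $\delta\ge\alpha$, we have replaced the factor $\alpha-1$ in Theorem \ref{old} by a constant of at most $6/5$. For given $q,k,h$, this constant depends only on the parity of $\alpha$, and it is optimal whenever $\alpha-1\mid\delta-1$. Table \ref{tab} compares the results.

\begin{table}[h]
\caption{Bounds on $B_q(n,k,\delta;\alpha)$ for $\alpha\le\delta\le(\alpha-1)k$}\label{tab}
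\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|}
\hline
Parameters & Theorem \ref{old} (from \cite{QWXG}) & This paper\\\hline
$\alpha$ even, $n\ge k+\delta$ & $\le(\alpha-1)\gb nh/K$ & $\le\gb nh/K$ [Theorem \ref{upper}]\\\hline
$\alpha$ odd, $n\ge k+\delta$ & $\le(\alpha-1)\gb nh/K$ & $\le2\gb nh/(2K-1)$ [Theorem \ref{upper}]\\\hline
$\alpha-1\mid\delta-1$ & $\Theta(q^{hn})$ & $(1-o(1))\gb nh/\kappa$ [Theorem \ref{lower}]\\\hline
$\alpha-1\nmid\delta-1$, $\alpha\le\mu$ & $O(q^{hn})$ & $o(q^{hn})$ [Theorem \ref{vanish}]\\\hline
\end{tabular}
\end{table}

We expect Corollary \ref{limit} to hold with no condition on $q$, but we have not proved this. The missing case is $\alpha-1\nmid\delta-1$ with $\alpha>\mu$, and its first instance asks whether $B_2(n,2,5;4)=o(2^n)$. Replacing each codeword by one of its bases gives $B_q(n,k,\delta;\alpha)\le f_k(q^n,k+\delta-1,\alpha)$. So for $h\ge2$ the missing case would follow from the open Brown--Erd\H{o}s--S\'os conjecture that $f_k(m,h+\alpha(k-h)+1,\alpha)=o(m^h)$. We also leave open the true order of magnitude in Theorem \ref{vanish}, and the leading constant when $\delta\ge2$ and $\alpha>q^{k(\delta-1)}$.

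\end{document}
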